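\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\oC}{\mathbb C}
\newcommand{\oH}{\mathbb H}
\newcommand{\oQ}{\mathbb Q}
\newcommand{\oR}{\mathbb R}
\newcommand{\oZ}{\mathbb Z}
\newcommand{\SL}{SL(2,\oZ)}
\newcommand{\ee}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\hI}{\widehat I}
\newcommand{\po}[1]{(#1)_\infty}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Open periodicity and Schur indices]{Open periodicity at level zero, quasimodular forms, and the Beem--Rastelli conjecture for Schur indices}
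\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beem and Rastelli conjectured that the Schur index of a four-dimensional $\mathcal N=2$ superconformal theory solves a monic modular differential equation. We prove this for all Lagrangian theories with a connected gauge group and for the class-$\mathcal S$ theories of every type and genus with regular punctures and a convergent index. The proof also covers everything obtained from these theories and Argyres--Douglas matter $D_p(\fg)$ by conformal gauging and nilpotent Higgsing. The flavored index decomposes into finitely many products of theta functions and their logarithmic derivatives, and generates a finite-dimensional modular group representation. The unflavored index is a sum of quasimodular forms of explicitly bounded weights. The method is the open periodicity of higher string functions, which at level zero determines the ordinary string function from polar data. We also prove that the even $q$-Witten zeta values of every simple Lie algebra are quasimodular.
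\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Schur index $I$ of a four-dimensional $\mathcal N=2$ superconformal field theory is the vacuum supercharacter of a vertex algebra~\cite{BLL}. These vertex algebras are typically neither rational nor $C_2$-cofinite, and Zhu's theorem~\cite{Zhu} does not apply to them. Beem and Rastelli~\cite{BR} nevertheless conjectured that $\chi=q^{-c/24}I$, with $c$ the central charge of the vertex algebra, always satisfies a \textit{monic modular differential equation}
\begin{equation}\label{MDE}
 \cD^n\chi+\psi_1\cD^{n-1}\chi+\dots+\psi_n\chi=0.
\end{equation}
Here $\cD^n$ is the iterated Serre derivative starting from weight zero, and $\psi_i$ is a holomorphic modular form of weight $2i$ for $\SL$ or $\Gamma^0(2)$.

In this paper, we prove the conjecture for a class of indices closed under the standard ways of making new theories from old. It contains the Lagrangian indices
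\begin{equation}\label{Lagr}
 I=\frac{\po q^{2r}}{|W|}\int_T
 \frac{\prod_\alpha\po{y^\alpha}\po{qy^\alpha}}
      {\prod_\beta\po{q^{1/2}y^\beta}}\,dz,
 \qquad \sum_\beta\beta^2=2\sum_\alpha\alpha^2,
\end{equation}
where $\alpha$ ranges over the roots of any semisimple group of rank $r$ and $\beta$ over the weights of a symplectic representation. It also contains the class-$\mathcal S$ indices. For genus $g$ and $s$ full punctures, these are, up to a constant and powers of $q$ and $\eta$, the \textit{$q$-Witten zeta values}
\begin{equation}\label{zeta}
 \zeta_{m,s}(q)=\sum_{\mu\in\rho+P_+}\ \prod_{\alpha>0}
 \frac{\mu(\alpha^\vee)^s\,q^{m\mu(\alpha^\vee)/2}}{(1-q^{\mu(\alpha^\vee)})^m}
\end{equation}
with $m=2g-2+s$. Only such explicit formulas enter the proofs, and no field theory is needed to follow them.

\subsection{Superconformal field theory background}
Beem and Rastelli derived~\eqref{MDE} from their conjecture that the associated variety of the vertex algebra is the Higgs branch. The algebra is then quasi-lisse, and characters of quasi-lisse algebras satisfy such equations by a theorem of Arakawa and Kawasetsu~\cite{AK}. The quasi-lisse property is known for admissible affine and $W$-algebras, for the genus-zero algebras of class~$\mathcal S$~\cite{Ar}, and for the type-$A$ $\mathcal N=4$ algebras constructed in~\cite{AKM}. To our knowledge, neither this property nor~\eqref{MDE} has been proved for a general gauge theory, or for class $\mathcal S$ of general type and genus.

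A second line of work evaluates the indices. Closed forms are known for $\mathcal N=4$ theories of type $A$~\cite{BDF,HO}, and for class $\mathcal S$ of type $A_1$ and further low-rank examples~\cite{PP,BRS}. Li and Pan~\cite{LP} recently gave a Bethe-ansatz-type formula for Lagrangian indices, with closed forms for entire series of orthogonal and symplectic gauge theories. The high-temperature expansion of~\eqref{Lagr} was found in~\cite{AMR} to have rational exponents and to be compatible with~\eqref{MDE}. Quasimodularity of the sums~\eqref{zeta} was observed in low rank and proposed more generally in~\cite{BRS,Mi}.

\subsection{Technical issues}
Our starting point is an idea of Semikhatov~\cite{Sem}. He decomposed level-$k$ characters that have poles and fail to be quasiperiodic, using Appell functions and derivatives in addition to theta functions. The ordinary string function $C_n$ is then accompanied by higher ones, $B_n,\dots$, whose periodicity is \textit{open}. The first relation of this kind \cite[Lemma~D.1]{Sem} has the form
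\begin{equation}\label{open}
 B_{n+2k}=q^{k+n}(B_n+C_n)+(\text{polar terms}).
\end{equation}
The level in~\cite{Sem} is positive. But if $k=n=0$, then $B_0$ cancels from~\eqref{open}, and $C_0$ is expressed through the polar terms alone. Conformal gauging is precisely the extraction of $C_0$ from a function of total level zero. Three things are needed to make a proof out of this.

\begin{itemize}
\item[--] First, the step must be repeated once for each gauge variable. We need a space of functions that contains all the polar terms, for poles of any order on arbitrary rational hyperplanes. Higher string functions arise in it by inserting powers of the level-zero Appell function $A=D\log\vartheta$. This insertion was used by Oberdieck and Pixton \cite[Appendix~A]{OP} for elliptic functions with poles on the diagonals (also see~\cite{GM}), and related residue formulas underlie the evaluations in~\cite{PP}. In view of~\cite{PP,LP}, we do not claim the mere existence of closed forms for~\eqref{Lagr} as new.

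\item[--] Second, a closed form does not imply~\eqref{MDE}. For example, $E_2/\eta^4$ is quasimodular of weight zero but satisfies no such equation, because its modular transforms span an infinite-dimensional space (see~\ref{sec:proofA}). We therefore carry a finite-dimensional modular group representation through each step.

\item[--] Third, the three-punctured sphere of class $\mathcal S$ is not given by a gauge integral. We express its index through a convolution of Appell functions, by analogy with the use of Bernoulli polynomials for the Witten zeta values~\cite{Za,KMT}.
\end{itemize}

\subsection{Results}
\subsubsection{Notation}
We write $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$ with $\tau\in\oH$, and $\po x=\prod_{n\ge0}(1-xq^n)$. Unless called holomorphic, a \textit{modular form} has integer weight, belongs to some congruence subgroup, and is holomorphic on $\oH$ with poles allowed at the cusps. A \textit{quasimodular form} is a polynomial in $E_2$ with such coefficients, homogeneous in the weight. Its degree in $E_2$ is the \textit{depth}.

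For a compact connected group, $T=V_\oR/\Lambda$ is a maximal torus, $V=\Lambda\otimes\oQ$, and $y^\beta=\ee(\beta(z))$ for $z\in V_\oC$. We let $r$ denote the rank, $\nu$ the number of positive roots, $W$ the Weyl group, $P$ the weight lattice, and $\ch_\lambda$, $\lambda\in P_+$, the irreducible characters. As usual, $\rho$ and $\rho^\vee$ are the half-sums of positive roots and coroots. We set
\[
 \kappa=\sum_\alpha\alpha^2,\qquad
 \pi(\mu)=\prod_{\alpha>0}\mu(\alpha^\vee),\qquad
 \cK(\tau,z)=\po q^{-r}\prod_\alpha\po{qy^\alpha}^{-1}.
\]
A function is \textit{regular} if it is holomorphic near $\oH\times V_\oR$.

\subsubsection{The class of indices}\label{class}
An index is a regular $\Lambda$-periodic function $I(\tau,z)$ for a compact connected flavor group $F$. It comes with a level $Q$ (an invariant quadratic form on the Lie algebra, restricted to $V$), a central charge $c$, and a weight bound $d$. We set $\hI=q^{-c/24}I$. There are three building blocks.

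\smallskip\noindent
(H) \textit{Hypermultiplets} in a symplectic representation $R$ with weights $\beta$:
\[
 I=\prod_\beta\po{q^{1/2}y^\beta}^{-1},\qquad
 Q=-\tfrac12\sum_\beta\beta^2,\qquad c=-\tfrac12\dim R,\qquad d=0.
\]
(D) \textit{Argyres--Douglas matter} $D_p(\fg)$, for $\fg$ simple and $p$ coprime to the dual Coxeter number~\cite{SXY}:
\[
 I=\frac{\cK(\tau,z)}{\cK(p\tau,z)},\qquad
 Q=-\frac{p-1}{2p}\kappa,\qquad c=-(p-1)\dim\fg,\qquad d=0.
\]
(T) \textit{Three-punctured spheres}~\cite{GRRY,LPR,BN}. Let $\sigma$ be a diagram automorphism of a simple algebra $\fg$. Primes refer to the orbit Lie algebra $\fg'$, whose weight lattice is $P'=P^\sigma$; in the untwisted case, $\sigma=1$ and $\fg'=\fg$. For the simply connected group with Lie algebra $\fg\oplus\fg'\oplus\fg'$,
\begin{gather*}
 I=\sum_{\lambda\in P'_+}C_\lambda\,\cK(z_1)\ch_\lambda(z_1)\prod_{i=2,3}\cK'(z_i)\ch'_\lambda(z_i),
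 \qquad
 C_\lambda=\frac{q^{\lambda(\rho^\vee)}\po q^{r}}{\prod_{\alpha>0}(1-q^{(\lambda+\rho)(\alpha^\vee)})},\\
 Q=-\tfrac12\bigl(\kappa(z_1)+\kappa'(z_2)+\kappa'(z_3)\bigr),\qquad
 c=2\nu+2\dim\fg'-24\rho(\rho^\vee),\qquad d=\nu-r'.
\end{gather*}

There are also three operations.

\smallskip\noindent
(P) \textit{Products} of indices, under which $Q$, $c$, and $d$ add, and pullbacks along homomorphisms of flavor groups.

\smallskip\noindent
(G) \textit{Conformal gauging.} If the flavor group is $G\times F$, with $G$ semisimple of rank $r$ and $Q(z,x)=-\kappa(z)+Q_F(x)$, the new index is
\[
 \frac{\po q^{2r}}{|W|}\int_T\prod_\alpha\po{y^\alpha}\po{qy^\alpha}\,I(\tau,z,x)\,dz.
\]
Its data are $Q_F$, $c-2\dim G$, and $d+r$.

\smallskip\noindent
(N) \textit{Nilpotent Higgsing.} Let $SU(2)\to F$ have the coroot $h\in\Lambda$, and let $U\subset V$ correspond to a maximal torus of its connected centralizer, the new flavor group. The new index is
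\[
 \Bigl[I(\tau,z)\prod_{\alpha(h)>0}\po{y^\alpha}\po{qy^{-\alpha}}\Bigr]_{z=x+\tau h/2}\
 \prod_{\alpha(h)=1}\po{q^{1/2}\ee(\alpha(x))}^{-1},\qquad x\in U_\oC.
\]
The operation is allowed if the meromorphic continuation of the bracket is holomorphic at these points $z$ for all real $x$. The bound $d$ is unchanged. The new level and central charge are those of Drinfeld--Sokolov reduction~\cite{KRW},
\[
 Q+\sum_{\alpha(h)>0}\alpha^2-\tfrac12\sum_{\alpha(h)=1}\alpha^2,\qquad
 c-3Q(h)-\sum_{\alpha(h)>0}\bigl(3\alpha(h)^2-6\alpha(h)+2\bigr)-\sum_{\alpha(h)=1}\tfrac12 .
\]

We let $\fS$ denote the class of indices generated from the blocks by these operations.

\subsubsection{Examples}
The index~\eqref{Lagr} is (H) followed by (G), and $d$ is the rank of the gauge group. Next, gluing untwisted blocks (T) along $z\mapsto(z,-z)$ and using the orthogonality of characters gives
\begin{equation}\label{classS}
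 I_{g,s}=\sum_{\lambda\in P_+}C_\lambda^{m}\prod_{i=1}^s\cK(z_i)\ch_\lambda(z_i),
 \qquad m=2g-2+s>0,
\end{equation}
with $d=(g-1)\dim\fg+s\nu$. In both cases, $d$ is the dimension of the Coulomb branch.

General regular punctures come from applying (N) to~\eqref{classS} with dominant $h_1,\dots,h_s$. This is allowed under the usual convergence condition that $\lambda(m\rho^\vee-\frac12\sum h_i)>0$ for all nonzero $\lambda\in P_+$. Indeed, $\sum C_\lambda^m\prod\ch_\lambda(z_i)$ then converges near the segment from $(x_i)$ to $(x_i+\tau h_i/2)$, and the product in the bracket cancels the poles of $\cK$ at its endpoint. Theories twisted by an involution $\sigma$ are obtained in the same way. The class $\fS$ also contains all conformal quivers that mix the three blocks.

\begin{thm}\label{thm:A}
Let $I\in\fS$ and $\chi(\tau)=\hI(\tau,0)$. Then:
\begin{enumerate}
\item $\chi=f_0+\dots+f_d$, where $f_k$ is a quasimodular form of weight $k$ and depth at most~$k$;
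\item the functions $\chi(\gamma\tau)$, $\gamma\in\SL$, span a finite-dimensional space, and each is a polynomial of degree at most $d$ in $\tau$ whose coefficients are Laurent series in a root of $q$;
\item $\chi$ satisfies an equation~\eqref{MDE} with $\psi_i\in\oC[E_4,E_6]$.
\end{enumerate}
\end{thm}

Part~(3) is the Beem--Rastelli conjecture for $\fS$. The theorem is deduced in~\ref{sec:proofA} from its flavored version. In it, $\cJ_d(Q)$ is the space, defined in~\ref{sec:J}, of finite sums of level-$Q$ products of theta functions, their logarithmic derivatives, and quasimodular forms, of total weight at most~$d$.

\begin{thm}\label{thm:B}
For $I\in\fS$, we have $\hI\in\cJ_d(Q)$. The transforms of $\hI$ under the weight-zero, level-$Q$ action~\eqref{slash} of $\SL$ span a finite-dimensional space.
\end{thm}

The first statement is proved in~\ref{sec:decomp} and the second in~\ref{sec:finite}. For the sums~\eqref{zeta}, we also control the cusps and, in type $A$, the congruence subgroup.

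\begin{thm}\label{thm:C}
Let $\fg$ be simple, and let $m\ge1$ and $s\ge0$ with $m+s$ even. Then $\zeta_{m,s}$ is a sum of holomorphic quasimodular forms of weights at most $(m+s)\nu$. For $\fg=s\ell(n)$, these forms belong to $\Gamma^0(2)$, and they lie in $\oC[E_2,E_4,E_6]$ if $m(n-1)$ is even.
\end{thm}

The proof is given in~\ref{sec:proofC}.

\subsubsection*{Plan of the paper}
In Sec.~\ref{sec:2}, we derive the level-zero open periodicity and use it to decompose the indices. In Sec.~\ref{sec:3}, we follow the modular group action through the same steps. Appendix~\ref{app:theta} collects the classical theta-function formulas, and Appendix~\ref{app:MDE} contains the passage from a representation to a differential equation.

\section{Index decompositions}\label{sec:2}
\subsection{The spaces $\cJ_d(Q)$}\label{sec:J}
We use the functions $\vartheta_{a,b}$ and $A_{a,b}=D\log\vartheta_{a,b}$ of Appendix~\ref{app:theta}. Let $V$ be a finite-dimensional vector space over $\oQ$. A \textit{letter} is a triple $L=(\ell;a,b)$, with $\ell\in V^*$ and $a,b\in\oQ$, such that $\ell\ne0$ or $(a,b)\notin\oZ^2$. We set
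\[
 \vartheta_L=\vartheta_{a,b}(\ell(z)),\qquad A^{(n)}_L=(D^nA_{a,b})(\ell(z)),\quad n\ge0,
\]
and assign these functions the respective weights $-1$ and $n+1$.

A \textit{theta quotient} of level $Q=\sum n_i\ell_i^2$ is a product $\psi(\tau)\prod_i\vartheta_{L_i}^{n_i}$, where $n_i\in\oZ$ and $\psi$ is a modular form. A \textit{monomial} of level $Q$ is such a quotient times a product of functions $A_L^{(n)}$ and $E_2$. We let $\cJ_d(Q)$ be the span of the monomials of level $Q$ and total weight at most $d$. Levels and weights add under multiplication. For $V=0$, the monomials are quasimodular forms (Appendix~\ref{app:theta}).

For $\xi,\xi'\in V$, the \textit{spectral flow} at level $Q$ is
\[
 (f|[\xi,\xi'])(\tau,z)=\ee\bigl(\tfrac12Q(\xi)\tau+Q(\xi,z)\bigr)f(\tau,z+\xi\tau+\xi'),
\]
where the symmetric bilinear form is normalized by $Q(z,z)=Q(z)$.

\begin{lemma}\label{lem:basic}
Let $f\in\cJ_d(Q)$.
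\begin{enumerate}
\item Every $f|[\xi,\xi']$ is in $\cJ_d(Q)$. The pullback of $f$ by a surjective linear map is in $\cJ_d$ of the pulled-back level.
\item Let $V=\oQ v\oplus V'$ and $z=tv+x$. The coefficient at $t^n$ in the Laurent expansion of $f$ at $t=0$ is in $\cJ_{d+n}(Q|_{V'})$.
\item If $U\subset V$ is a subspace and $f$ is holomorphic at some point of $\oH\times U_\oC$, then the restriction of $f$ is in $\cJ_d(Q|_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{th-flow} and~\eqref{A-flow}, the flow acts on a monomial as follows. It shifts the characteristics of each letter by $(\ell(\xi),\ell(\xi'))$, multiplies the theta quotient by a constant, and subtracts the constant $\ell(\xi)$ from each $A_L^{(0)}$. A surjective pullback takes letters to letters.

(2) Set $u=2\pi it$ and $L'=(\ell|_{V'};a,b)$. If $L'$ is a letter, then
\[
 \vartheta_L=\vartheta_{L'}\exp\sum_{n\ge1}A^{(n-1)}_{L'}\frac{(\ell(v)u)^n}{n!}.
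\]
Otherwise, $\vartheta_L=\pm\vartheta(\ell(v)t)$ with $\ell(v)\ne0$, and~\eqref{th-exp} applies. The expansions of $A_L^{(n)}$ follow by Taylor's formula in the first case and by differentiating~\eqref{th-exp} in the second. All these expansions are homogeneous if $u$ has weight $-1$, which gives the claim.

(3) Apply (2) with $n=0$ along a chain of hyperplanes from $V$ down to~$U$.
\end{proof}

\subsection{Open periodicity at level zero}
\begin{lemma}\label{lem:int}
Let $V=\oQ^r\oplus V'$ and $Q(\oQ^r,V)=0$. If $f(t,x)\in\cJ_d(Q)$ is regular and $\oZ^r$-periodic in $t$, then $\int_{[0,1]^r}f(t,x)\,dt$ is regular and lies in $\cJ_d(Q|_{V'})$.
\end{lemma}

\begin{proof}
Integration over one variable preserves regularity, as well as periodicity in the other variables. We can therefore assume that $r=1$, and we write $z=tv+x$.

Fix an expression for $f$ in monomials. Replacing $t$ with $Nt$, for a positive integer $N$, does not change the integral. We can thus assume that $\frac12\ell(v)$, $a\ell(v)$, and $b\ell(v)$ are integers for all the letters involved. Because $Q(v,\cdot)=0$, formulas~\eqref{th-char} and~\eqref{th-flow} then show that each theta quotient in $f$ is invariant under $t\mapsto t+1$ and $t\mapsto t+\tau$. So are the $A_L^{(n)}$, except that the second shift adds a constant to $A_L^{(0)}$. Hence, for
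\[
 \nabla f(t,x)=f(t+\tau,x)-f(t,x),
\]
we have $\nabla^nf\in\cJ_{d-n}(Q)$, and $\nabla^nf=0$ for large $n$.

The function $X=-A(t)$ is $1$-periodic and satisfies $X(t+\tau)=X(t)+1$. We set
\begin{equation}\label{Psi}
 \Psi=\sum_{n\ge0}(-1)^n\binom{X+n}{n+1}\nabla^nf\ \in\ \cJ_{d+1}(Q).
\end{equation}
Since
\[
 \nabla\Bigl[\binom{X+n}{n+1}\nabla^nf\Bigr]=\binom{X+n}{n}\nabla^nf+\binom{X+n+1}{n+1}\nabla^{n+1}f,
\]
the sum telescopes to
\begin{equation}\label{open0}
 \Psi(t+\tau,x)=\Psi(t,x)+f(t,x).
\end{equation}
The constant terms of $\Psi$ and $f$ play the roles of $B_0$ and $C_0$ in~\eqref{open}.

Modulo $\oZ\tau+\oZ$, the poles of $\Psi$ in $t$ are among finitely many distinct functions
\[
 p_i(x)=\ell_i(x)+a_i\tau+b_i,\qquad \ell_i\in V'^*,\quad a_i,b_i\in\oQ\cap[0,1).
\]
Take a generic real $x$. The points $p_i(x)$ are then distinct modulo $\oZ$, and the $t$-independent factors are finite. For small $\varepsilon>0$, regularity and periodicity allow moving the contour for $f$ to $[0,1]-\varepsilon\tau$. The strip between $\oR-\varepsilon\tau$ and $\oR+(1-\varepsilon)\tau$ contains the points $p_i(x)+\oZ$ and no other poles of $\Psi$. By~\eqref{open0} and the residue theorem,
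\begin{equation}\label{residues}
 \int_0^1f(t,x)\,dt=-2\pi i\sum_i\Res_{t=p_i(x)}\Psi(t,x).
\end{equation}
The identity extends to complex $x$ by analytic continuation.

Because $Q(v,\cdot)=0$, the shift of $t$ by $a_i\tau+b_i$ is the spectral flow $[a_iv,b_iv]$, and the linear substitution $t\mapsto t+\ell_i(x)$ preserves $Q$. These two operations move the pole to $t=0$. By~\ref{lem:basic}(1) and~(2), each residue is in $\cJ_d(Q|_{V'})$.
\end{proof}

\begin{cor}\label{cor:conv}
Let $v_1,\dots,v_M$ be vectors in a lattice $\Lambda$, the first $r$ of which form a basis. Let $\phi_a(t)=\sum_{n\in\oZ}\phi_{a,n}\,\ee(nt)$ be regular functions in $\cJ_{d_a}(0)$. Then
\begin{equation}\label{conv}
 \sum_{\mu\in\Lambda^*}\ee(\mu(z))\prod_{a=1}^M\phi_{a,\mu(v_a)}
\end{equation}
is regular and lies in $\cJ_{d_1+\dots+d_M}(0)$.
\end{cor}

\begin{proof}
Let $\omega_1,\dots,\omega_r$ be the dual basis. Termwise integration shows that~\eqref{conv} is equal to
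\begin{equation}\label{conv-int}
 \int_{[0,1]^{M-r}}\prod_{i=1}^r\phi_i\Bigl(\omega_i(z)-\sum_{a>r}\omega_i(v_a)t_a\Bigr)\prod_{a>r}\phi_a(t_a)\,dt_a,
\end{equation}
and~\ref{lem:int} applies.
\end{proof}

The basic example is the regular function (see~\eqref{A-Fourier})
\begin{equation}\label{phi}
 \phi(t)=-A_{\frac12,0}(t)=\sum_{n\in\oZ}\varphi_n\,\ee(nt),\qquad
 \varphi_0=0,\quad \varphi_n=\frac{q^{n/2}}{1-q^n}=-\varphi_{-n}\quad(n\ne0).
\end{equation}

\subsection{Decomposition of the indices}\label{sec:decomp}
We show that $\hI\in\cJ_d(Q)$ for the blocks, and that the operations preserve this property.

\subsubsection{Blocks \textup{(H)} and \textup{(D)}}\label{HD}
The weights of a symplectic representation, including the zero ones, split into pairs $\pm\beta$. Each pair contributes
\[
 \frac{q^{1/24}}{\po{q^{1/2}y^\beta}\po{q^{1/2}y^{-\beta}}}=-\frac1{\eta^2\,\vartheta_{\frac12,0}(\beta(z))}
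\]
to $\hI$. For (D), the product formula for $\vartheta$ gives
\begin{gather*}
 \hI=\Bigl(\frac{\eta(p\tau)}{\eta(\tau)}\Bigr)^{\dim\fg}\prod_{\alpha>0}\frac{\vartheta(p\tau,\alpha(z))}{\vartheta(\tau,\alpha(z))},\\
 \vartheta(p\tau,t)=\mathrm{const}\,\frac{\eta(\tau)^{2p}}{\eta(p\tau)^2}\prod_{b=0}^{p-1}\vartheta_{0,\frac bp}\Bigl(\tau,\frac tp\Bigr).
\end{gather*}
In both cases, $\hI$ is a theta quotient of weight $0$ and level $Q$.

\subsubsection{Block \textup{(T)}}\label{T}
We recall the standard facts on folding. For nontrivial $\sigma$, the algebras $A_{2n-1}$, $A_{2n}$, $D_{n+1}$, $E_6$, and $D_4$ (with $\sigma$ of order $3$) have $\fg'=B_n$, $C_n$, $C_n$, $F_4$, and $G_2$. In all cases, $\rho'=\rho$ and $W'=W^\sigma$. The restriction to $P'$ of a positive coroot of $\fg$ is a positive multiple of a positive coroot of $\fg'$. Every positive coroot of $\fg'$ is itself such a restriction.

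Let $a_\mu(z)=\sum_{w\in W}\det(w)\,\ee(\mu(wz))$. With $\mu=\lambda+\rho$, we have
\[
 C_\lambda=q^{-\rho(\rho^\vee)}\po q^r\prod_{\alpha>0}\varphi_{\mu(\alpha^\vee)},\qquad
 \cK(z)\ch_\lambda(z)=\frac{a_\mu(z)}{\po q^{\dim\fg}\prod_{\alpha>0}\vartheta(\alpha(z))}.
\]
Hence $\hI=\Theta N$, where
\[
 \Theta=\eta^{-2\nu-2\dim\fg'}\prod_{\alpha>0}\vartheta(\alpha(z_1))^{-1}
 \prod_{\alpha'>0}\vartheta(\alpha'(z_2))^{-1}\vartheta(\alpha'(z_3))^{-1}
\]
is a theta quotient of level $Q$ and weight $-r'$, and
\begin{equation}\label{N}
 N=\frac1{|W'|}\sum_{\mu\in P'}a_\mu(z_1)\,a'_\mu(z_2)\,a'_\mu(z_3)\prod_{\alpha>0}\varphi_{\mu(\alpha^\vee)}.
\end{equation}
We extended the sum from $\rho+P'_+$ to $P'$ using that the summand is $W'$-invariant and vanishes on the walls.

By~\ref{cor:conv}, applied to the $\nu$ restricted coroots, the function
$\sum_{\mu\in P'}\ee(\mu(z))\prod_{\alpha>0}\varphi_{\mu(\alpha^\vee)}$ is in $\cJ_\nu(0)$. Expanding the three Weyl sums expresses $N$ as a combination of its pullbacks by surjective linear maps. Thus $N\in\cJ_\nu(0)$ and $\hI\in\cJ_{\nu-r'}(Q)$.

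\subsubsection{The operations}\label{ops}
For (P), we use~\ref{lem:basic}(1) and~(3), since a linear map is a surjection followed by an inclusion.

For (G), the normalized new index is
\[
 \frac1{|W|}\int_T\eta^{2\dim G}\prod_\alpha\vartheta(\alpha(z))\;\hI(\tau,z,x)\,dz.
\]
The factor in front of $\hI$ is a regular periodic theta quotient of weight $r$ and level $\kappa$. The total level is $Q_F(x)$, and~\ref{lem:int} applies.

For (N), we set
\[
 J=\hI\prod_{\alpha(h)>0}\eta^2\vartheta(\alpha(z))\in\cJ_d(\widetilde Q),\qquad
 \widetilde Q=Q+\sum_{\alpha(h)>0}\alpha^2.
\]
Each eigenspace of $\operatorname{ad}h$ is a self-dual module over the centralizer, and the one with eigenvalue~$1$ is symplectic. Hence $\sum_{\alpha(h)=i}\alpha(x)=0$ for $x\in U$ and every $i$. Also, $Q(h,x)=0$, because $Q$ is invariant and $h$ is a commutator of elements that commute with $x$. It follows that $\widetilde Q(h,x)=0$.

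We have $\eta^2\vartheta(\alpha(z))=-q^{1/12}y^{-\alpha/2}\po{y^\alpha}\po{qy^{-\alpha}}$. The restriction of $J|[h/2,0]$ to $U$ is therefore $\pm q^\delta$ times the bracket in (N), where
\[
 \delta=-\frac c{24}+\frac{Q(h)}8+\sum_{\alpha(h)>0}\Bigl(\frac1{12}-\frac{\alpha(h)}4+\frac{\alpha(h)^2}8\Bigr).
\]
The remaining product in (N) is a block (H). Its central charge and $-24\delta$ add up to the stated new central charge. Up to a sign, the normalized new index is thus the restriction of $J|[h/2,0]$ times a normalized block (H), and~\ref{lem:basic} applies. This proves the first statement of~\ref{thm:B}.

\subsection{Proof of~\ref{thm:C}}\label{sec:proofC}
Let $Z_m$ be the function~\eqref{conv} for the positive coroots of $\fg$, each repeated $m$ times, with all $\phi_a=\phi$. Since $m+s$ is even, $\pi(\mu)^s\prod_{\alpha>0}\varphi^m_{\mu(\alpha^\vee)}$ is $W$-invariant, and hence
\[
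 \zeta_{m,s}=\frac1{|W|}\bigl(\pi(D)^sZ_m\bigr)(0).
\]
Here and below, $p(D)$ is the differential operator that multiplies $\ee(\mu(z))$ by $p(\mu)$.

The integrand in~\eqref{conv-int} is now a polynomial in the $A_L^{(n)}$. The steps in~\ref{lem:basic} and~\ref{lem:int} preserve the algebra generated by the $A_L^{(n)}$ and $E_2,E_4,E_6$. So does differentiation, which raises the weight by one. For $V=0$, these generators are holomorphic quasimodular forms. This proves the first statement.

Now let $\fg=s\ell(n)$. We call a monomial in this algebra \textit{unimodular} if its characteristics lie in $\frac12\oZ\times\oZ$ and its linear forms, in the coordinates $t_a$ and $\omega_i(z)$, are the rows of a matrix with all minors equal to $0$ or $\pm1$. The matrix $\omega_i(v_a)$ consists of zeros and ones, with the ones consecutive in each column. Such a matrix has this property \cite[Ch.~19]{Sch}. The property survives sign changes and adjoining unit rows and columns, and so the integrand is unimodular.

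We follow a unimodular monomial through the proof of~\ref{lem:int}. No rescaling of $t$ is needed, because there are no theta factors and all $\ell(v)$ are integers. The factor $X$ adjoins a unit row. Each pole comes from a row with $\ell(v)=\pm1$, and therefore has $(a_i,b_i)\in\frac12\oZ\times\oZ$. Taking the residue eliminates $t$ by means of that row. Up to signs, the minors of the new matrix are minors of the old one containing that row and the $t$-column. Hence $Z_m$ is a combination of unimodular monomials.

Differentiation and restriction to $z=0$ do not change the characteristics. It follows that $\zeta_{m,s}$ is a polynomial in $E_2,E_4,E_6$ and the $D^kA_{\frac12,0}(0)$, all of which are quasimodular for $\Gamma^0(2)$.

If $m(n-1)$ is even, then $m\mu(\rho^\vee)\in\oZ$ for all $\mu\in P$, and $\zeta_{m,s}$ is invariant under $\tau\mapsto\tau+1$. The decomposition of a sum of quasimodular forms for $\Gamma(2)$ by weights and powers of $E_2$ is unique. Each modular coefficient is therefore invariant as well. This translation and $\Gamma^0(2)$ generate $\SL$, which finishes the proof.\qed

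\begin{rem}
The bound $d$ in~\ref{thm:A} is attained for every $\fg$ when $s=0$ and $g\ge2$. For $\tau=it$ and $n>0$, the quantity $2\pi t\varphi_n=\pi t/\sinh(\pi nt)$ increases to $1/n$ as $t\to0$. Hence $\zeta_{m,0}$ grows at least as fast as $t^{-m\nu}$. A holomorphic quasimodular form of weight $k$ is $O(t^{-k})$, and so the weight $m\nu$ occurs in $\zeta_{m,0}$. Therefore, the weight $(g-1)\dim\fg$ occurs in $\chi=\eta^{mr}\zeta_{m,0}$.
\end{rem}

\section{Modular transformations}\label{sec:3}
\subsection{Finiteness}
For $\gamma\in\SL$, let $j=j(\gamma,\tau)$ be the denominator of $\gamma\tau$, and $j'=dj/d\tau$ the lower left entry of $\gamma$. The weight-$k$, level-$Q$ action is
\begin{equation}\label{slash}
 (f|_k\gamma)(\tau,z)=j^{-k}\,\ee\Bigl(-\frac{j'Q(z)}{2j}\Bigr)f\Bigl(\gamma\tau,\frac zj\Bigr).
\end{equation}
We say that $f\in\cJ_d(Q)$ is \textit{$k$-finite} if the $f|_k\gamma$ span a finite-dimensional space over $\oC$. The integer $k$ can differ from the weights of the monomials in $f$.

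\begin{lemma}\label{lem:fin}\leavevmode
\begin{enumerate}
\item A theta quotient of weight $k$ is $k$-finite. The functions $A(t)$, $D\phi+\frac1{12}E_2$, and $D^2\phi$ are respectively $0$-, $2$-, and $3$-finite.
\item The $k$-finite functions of a given level form a vector space. The product of a $k$-finite and a $k'$-finite function is $(k+k')$-finite.
\item The flows, pullbacks, and restrictions in~\ref{lem:basic}\textup{(1)} and~\textup{(3)} preserve $k$-finiteness.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A modular form has finitely many transforms, and so does a rational characteristic modulo $\oZ^2$. The claims follow from~\eqref{th-char}, \eqref{th-mod}, and~\eqref{A-mod} with its derivatives. In particular, $A|_0\gamma=jA+j't$ lies in the span of $A$, $\tau A$, and $t$.

(2) This is immediate from~\eqref{slash}.

(3) Pullbacks and restrictions commute with~\eqref{slash}. For flows, we have the Jacobi group relation
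\[
 (f|[\xi,\xi'])|_k\gamma=\mathrm{const}\cdot(f|_k\gamma)|[(\xi,\xi')\gamma],
\]
which is checked directly on the two generators of $\SL$. The components of $(\xi,\xi')\gamma$ lie in $\oZ\xi+\oZ\xi'$, and $f|_k\gamma$ lies in the span of finitely many $f|_k\gamma_i$. It thus suffices to show that the flows of one $f|_k\gamma_i$ by vectors in $\oZ\xi+\oZ\xi'$ span a finite-dimensional space.

By~\eqref{th-mod} and~\eqref{A-mod}, $f|_k\gamma_i$ is a finite sum of level-$Q$ monomials times elements of $\oC(\tau)[z]$. The flows produce only finitely many characteristics modulo $\oZ^2$. Apart from that, they multiply by constants, add constants to the $A_L^{(0)}$, and translate the polynomials in $z$. The span is therefore finite-dimensional.
\end{proof}

\begin{lemma}\label{lem:int-fin}
If $f$ in~\ref{lem:int} is $k$-finite, then its integral is $(k-r)$-finite. If each $\phi_a$ in~\ref{cor:conv} is $k_a$-finite, then~\eqref{conv} is $(\sum k_a-M+r)$-finite.
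\end{lemma}

\begin{proof}
It suffices to treat one integration, for which we use~\eqref{residues}. Rescaling $t$ preserves $k$-finiteness. Each $\nabla^nf$ is a combination of flows of $f$, and $X$ is $0$-finite. By~\ref{lem:fin}, the function $\Psi$ in~\eqref{Psi} is $k$-finite. It remains so after the flow and the linear substitution that move a given pole to $t=0$. Since $Q$ does not depend on $t$,
\[
 \Bigl(\Res_{t=0}\Psi\Bigr)\Big|_{k-1}\gamma=\Res_{t=0}\,(\Psi|_k\gamma),
\]
and the residue is $(k-1)$-finite. The second statement follows from~\eqref{conv-int}.
\end{proof}

\subsection{End of the proof of~\ref{thm:B}}\label{sec:finite}
We must show that $\hI$ is $0$-finite. For (H) and (D), this follows from~\ref{HD}. By~\ref{ops} and~\ref{lem:fin}, the operations (P) and (N) preserve $0$-finiteness. In (G), the integrand is $r$-finite, and the integral is $0$-finite by~\ref{lem:int-fin}.

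Block (T) remains. Since $\Theta$ has weight $-r'$, we need to show that $N$ in~\eqref{N} is $r'$-finite. Applying~\ref{lem:int-fin} directly to the convolution in~\ref{T} loses too much weight. We apply it to a derivative instead, and then recover $N$ from its Weyl antisymmetry.

\subsubsection{}
Among the $\nu$ restricted coroots, we select $\nu'$, one equal to each positive coroot of $\fg'$. In~\ref{cor:conv}, we take $\phi_a=D^2\phi$ for the selected ones and $\phi_a=D\phi+\frac1{12}E_2$ for the others. The term $\frac1{12}E_2$ affects only the $\mu$ that lie on a wall, where a selected factor vanishes. The resulting function is therefore
\[
 Y(z)=\sum_{\mu\in P'}\ee(\mu(z))\,\pi(\mu)\pi'(\mu)\prod_{\alpha>0}\varphi_{\mu(\alpha^\vee)}.
\]
It is regular, and by~\ref{lem:fin}(1) and~\ref{lem:int-fin} it is $k$-finite with
\[
 k=3\nu'+2(\nu-\nu')-\nu+r'=\nu+\nu'+r'.
\]

\subsubsection{}
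The Taylor coefficients of $a_\mu(z_1)$ are $W$-antisymmetric polynomials in $\mu$, and hence are divisible by $\pi(\mu)$. Those of $a'_\mu(z_2)$ are similarly divisible by $\pi'(\mu)$. The part of $a_\mu(z_1)a'_\mu(z_2)a'_\mu(z_3)$ of total degree $n$ in $\mathbf z=(z_1,z_2,z_3)$ is thus $\pi(\mu)\pi'(\mu)\,p_n(\mu;\mathbf z)$, where $p_n$ is a polynomial homogeneous of degree $n-\nu-\nu'$ in $\mu$.

For $f(\tau,z)$ holomorphic near $\oH\times\{0\}$, we define the formal series in $\mathbf z$
\[
 \mathcal Tf=\frac1{|W'|}\sum_n\bigl(p_n(D;\mathbf z)f\bigr)(\tau,0).
\]
By~\eqref{N}, $\mathcal TY$ is the Taylor series $\sum_nN_n(\tau,\mathbf z)$ of $N$. The homogeneity of $p_n$ gives
\[
 \mathcal T(Y|_k\gamma)=\sum_nj^{-k-(n-\nu-\nu')}N_n(\gamma\tau,\mathbf z)
 =j^{-r'}\sum_nN_n\Bigl(\gamma\tau,\frac{\mathbf z}j\Bigr),
\]
which is the Taylor series of $N|_{r'}\gamma$. Since $\mathcal T$ is linear and $Y$ is $k$-finite, $N$ is $r'$-finite.\qed

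\subsection{Proof of~\ref{thm:A}}\label{sec:proofA}
By~\ref{thm:B}, \ref{lem:basic}(3), and~\ref{lem:fin}(3), the function $\chi$ is $0$-finite and is a finite sum
\[
 \chi=\sum_{k\le d}\ \sum_{l\ge0}\psi_{k,l}\,E_2^l,
\]
where the $\psi_{k,l}$ are modular forms of weight $k-2l$ for some $\Gamma(N)$. For every $\gamma\in\SL$,
\begin{equation}\label{chi-gamma}
 \chi(\gamma\tau)=\sum_{k,l}(\psi_{k,l}|_{k-2l}\gamma)\;j^{k-l}\Bigl(jE_2+\frac{6j'}{\pi i}\Bigr)^l.
\end{equation}

We claim that $l\le k$ whenever $\psi_{k,l}\ne0$. Suppose that the least value of $k-l$ is $-n<0$. Take the lower triangular $\gamma\in\Gamma(N)$ with $j=b\tau+1$, $b\in N\oZ$. Holomorphic $N$-periodic functions that are linearly independent over $\oC$ remain so over $\oC(\tau)$. We can hence regard~\eqref{chi-gamma}, in a unique way, as a rational function of $\tau$ with values in a fixed finite-dimensional space of periodic functions. Its coefficient at $j^{-n}$ is
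\[
 \sum_l\psi_{l-n,l}\Bigl(\frac{6b}{\pi i}\Bigr)^l,
\]
a nonzero polynomial in $b$. So $\chi(\gamma\tau)$ has a pole at $-1/b$ for infinitely many $b$. A finite-dimensional space of rational functions has only finitely many poles, and the claim follows.

The claim gives~(1), and together with~\eqref{chi-gamma} it gives~(2). Part~(3) follows from~(2) and~\ref{lem:MDE}.\qed

\section{Conclusions}
At positive level, open periodicity relates string functions with different charges. At level zero, the level selected by conformal invariance in four dimensions, it computes the string function. The powers of $\tau$ in the modular transformations come from the Appell functions and $E_2$, and~\ref{thm:A} bounds the Jordan cells of $\tau\mapsto\tau+1$ by $d+1$.

The Beem--Rastelli conjecture is stated for all $\mathcal N=2$ superconformal theories, and we have proved it only for the class $\fS$. We have not treated disconnected gauge groups, $D_4$ spheres with three twisted punctures, general irregular punctures, or $\mathcal N=3$ theories. Any further block for which~\ref{thm:B} is verified can be added to $\fS$ with no change in the rest of the proof.

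The argument does not show that the vertex algebras are quasi-lisse, and it does not give the least order of~\eqref{MDE}. It would also be interesting to know whether the individual residues in~\eqref{residues} are characters of modules, as the coefficients at the Appell functions are in~\cite{Sem}.

\appendix
\section{Theta-function conventions}\label{app:theta}
In this appendix, $t\in\oC$, $y=\ee(t)$, and $D=\frac1{2\pi i}\frac{\partial}{\partial t}$. The Eisenstein series $E_{2k}$ have constant term $1$, $\eta=q^{1/24}\po q$, and $B_{2k}$ are the Bernoulli numbers. We use the odd theta function normalized as
\begin{equation}\label{th-exp}
 \vartheta(t)=(y^{1/2}-y^{-1/2})\frac{\po{qy}\po{qy^{-1}}}{\po q^2}
 =2\pi it\,\exp\sum_{k\ge1}\frac{B_{2k}E_{2k}}{2k\,(2k)!}(2\pi it)^{2k}.
\end{equation}
It has simple zeros at $\oZ\tau+\oZ$ and no others. For $a,b\in\oQ$, we set
\[
 \vartheta_{a,b}(t)=\ee\bigl(\tfrac12a^2\tau+at\bigr)\vartheta(t+a\tau+b),\qquad
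 A_{a,b}=D\log\vartheta_{a,b},\qquad A=A_{0,0}.
\]
The classical transformation laws of $\vartheta$ give
\begin{gather}
 \vartheta_{a+1,b}=-\ee(-b)\,\vartheta_{a,b},\qquad \vartheta_{a,b+1}=-\vartheta_{a,b},\label{th-char}\\
 \ee\bigl(\tfrac12a'^2\tau+a't\bigr)\vartheta_{a,b}(t+a'\tau+b')=\ee(ab')\,\vartheta_{a+a',b+b'}(t),\label{th-flow}\\
 \vartheta_{a,b}\Bigl(\gamma\tau,\frac tj\Bigr)=\epsilon\,j^{-1}\ee\Bigl(\frac{j't^2}{2j}\Bigr)\vartheta_{(a,b)\gamma}(\tau,t),\label{th-mod}
\end{gather}
where $\epsilon$ is a root of unity. Hence $A_{a,b}$ depends only on $(a,b)$ modulo $\oZ^2$, and
\begin{gather}
 A_{a,b}(t+a'\tau+b')=A_{a+a',b+b'}(t)-a',\label{A-flow}\\
 A_{a,b}\Bigl(\gamma\tau,\frac tj\Bigr)=jA_{(a,b)\gamma}(\tau,t)+j't,\qquad
 E_2(\gamma\tau)=j^2E_2(\tau)+\frac{6jj'}{\pi i}.\label{A-mod}
\end{gather}
For $|q|<|y|<1$, the product in~\eqref{th-exp} gives the level-zero Appell sum
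\begin{equation}\label{A-Fourier}
 A(t)=-\frac12-\sum_{n\ne0}\frac{y^n}{1-q^n}.
\end{equation}

Let $(a,b)\notin\oZ^2$. Then $\vartheta_{a,b}(0)$ is a constant times a Klein form, a modular form of weight $-1$ with no zeros on $\oH$ \cite[Ch.~2]{KL}. By~\eqref{A-mod} and the $q$-expansions, $D^nA_{a,b}(0)$ is a holomorphic quasimodular form of weight $n+1$ for the stabilizer of $(a,b)$ modulo $\oZ^2$. For $(\frac12,0)$, the stabilizer is the group $\Gamma^0(2)$ of matrices with an even upper right entry. We also use that $\eta^2$ and $\eta(p\tau)/\eta(\tau)$ are nowhere vanishing modular forms of weights $1$ and~$0$.

\section{The differential equation}\label{app:MDE}
The Serre derivative in weight $k$ is $\cD=q\frac d{dq}-\frac k{12}E_2$. It raises the weight by $2$. The following Noetherian argument is standard in substance (cf.~\cite{Zhu,Ma}). We include it because the functions here contain powers of~$\tau$.

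\begin{Lemma}\label{lem:MDE}
Let $\mathcal V$ be a finite-dimensional space of holomorphic functions on $\oH$, stable under $f(\tau)\mapsto f(\gamma\tau)$ for $\gamma\in\SL$. Suppose that its elements are polynomials in $\tau$ whose coefficients are Laurent series in a root of $q$. Then all of them satisfy one equation~\eqref{MDE} with $\psi_i\in\oC[E_4,E_6]$.
\end{Lemma}

\begin{proof}
Let $\mathbf f$ be the column formed by a basis of $\mathcal V$, of length $m\ge1$, and let $\mathbf f_n=\cD^n\mathbf f$. Then $\mathbf f_n(\gamma\tau)=j^{2n}\varrho(\gamma)\mathbf f_n(\tau)$ for a representation $\varrho$. There is a positive integer $C$, independent of $n$, such that all exponents of $q$ in $\mathbf f_n$ exceed $-C$.

The determinant $\Omega=\det(\mathbf f_0,\dots,\mathbf f_{m-1})$ is a constant multiple of the Wronskian, and so is not identically zero. Let $\Omega_{n,i}$ be obtained from it by replacing $\mathbf f_i$ with $\mathbf f_n$. Every character of $\SL$ has order dividing $12$. Therefore,
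\[
 v_{n,i}=(\eta^{24})^{12mC}\,\Omega^{11}\,\Omega_{n,i}
\]
transforms with the trivial character. It is holomorphic on $\oH$ and tends to zero at $i\infty$. Hence it lies in $\oC[E_4,E_6]$, and its weight is $k_i+2n$ with $k_i$ independent of~$n$.

The vectors $v_n=(v_{n,i})_i$ lie in the Noetherian module $\oC[E_4,E_6]^m$. For some $n\ge1$, we thus have $v_n+\psi_1v_{n-1}+\dots+\psi_nv_0=0$. Taking homogeneous parts, we can assume that $\psi_i$ has weight $2i$. By Cramer's rule, $\Omega\,\mathbf f_n=\sum_i\Omega_{n,i}\,\mathbf f_i$ for every $n$. It follows that $\mathbf f_n+\psi_1\mathbf f_{n-1}+\dots+\psi_n\mathbf f_0=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} T.~Arakawa, \textit{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa varieties}, arXiv:1811.01577.
\bibitem{AK} T.~Arakawa and K.~Kawasetsu, \textit{Quasi-lisse vertex algebras and modular linear differential equations}, arXiv:1610.05865.
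\bibitem{AKM} T.~Arakawa, T.~Kuwabara, and S.~M\"oller, \textit{Hilbert schemes of points in the plane and quasi-lisse vertex algebras with $\mathcal N=4$ symmetry}, arXiv:2309.17308.
\bibitem{AMR} A.~Arabi Ardehali, M.~Martone, and M.~Rossell\'o, \textit{High-temperature expansion of the Schur index and modularity}, arXiv:2308.09738.
\bibitem{BLL} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli, and B.~van Rees, \textit{Infinite chiral symmetry in four dimensions}, Commun. Math. Phys. 336 (2015) 1359--1433.
\bibitem{BN} C.~Beem and S.~Nair, \textit{Twisted chiral algebras of class $\mathcal S$ and mixed Feigin--Frenkel gluing}, arXiv:2201.13435.
\bibitem{BR} C.~Beem and L.~Rastelli, \textit{Vertex operator algebras, Higgs branches, and modular differential equations}, JHEP 08 (2018) 114.
\bibitem{BRS} C.~Beem, S.~S.~Razamat, and P.~Singh, \textit{Schur indices of class $\mathcal S$ and quasimodular forms}, arXiv:2112.10715.
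\bibitem{BDF} J.~Bourdier, N.~Drukker, and J.~Felix, \textit{The exact Schur index of $\mathcal N=4$ SYM}, arXiv:1507.08659.
\bibitem{GRRY} A.~Gadde, L.~Rastelli, S.~S.~Razamat, and W.~Yan, \textit{The 4d superconformal index from $q$-deformed 2d Yang--Mills}, arXiv:1104.3850.
\bibitem{GM} E.~Goujard and M.~M\"oller, \textit{Counting Feynman-like graphs: quasimodularity and Siegel--Veech weight}, J. Eur. Math. Soc. 22 (2020) 365--412.
\bibitem{HO} Y.~Hatsuda and T.~Okazaki, \textit{$\mathcal N=2^*$ Schur indices}, arXiv:2208.01426.
\bibitem{KRW} V.~Kac, S.-S.~Roan, and M.~Wakimoto, \textit{Quantum reduction for affine superalgebras}, Commun. Math. Phys. 241 (2003) 307--342.
\bibitem{KMT} Y.~Komori, K.~Matsumoto, and H.~Tsumura, \textit{On multiple Bernoulli polynomials and multiple $L$-functions of root systems}, Proc. London Math. Soc. 100 (2010) 303--347.
\bibitem{KL} D.~Kubert and S.~Lang, \textit{Modular Units}, Springer, 1981.
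\bibitem{LPR} M.~Lemos, W.~Peelaers, and L.~Rastelli, \textit{The superconformal index of class $\mathcal S$ theories of type $D$}, arXiv:1212.1271.
\bibitem{LP} Y.~Li and Y.~Pan, \textit{Lagrangian Schur index and Bethe ansatz type formula}, arXiv:2608.15878.
\bibitem{Ma} G.~Mason, \textit{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory 3 (2007) 377--390.
\bibitem{Mi} A.~Milas, \textit{Generalized multiple $q$-zeta values and characters of vertex algebras}, arXiv:2203.15642.
\bibitem{OP} G.~Oberdieck and A.~Pixton, \textit{Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. 213 (2018) 507--587.
\bibitem{PP} Y.~Pan and W.~Peelaers, \textit{The exact Schur index in closed form}, arXiv:2112.09705.
\bibitem{Sch} A.~Schrijver, \textit{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{Sem} A.~M.~Semikhatov, \textit{Higher string functions, higher-level Appell functions, and the logarithmic $\widehat{s\ell}(2)_k/u(1)$ CFT model}, Commun. Math. Phys. 286 (2009) 559--592.
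\bibitem{SXY} J.~Song, D.~Xie, and W.~Yan, \textit{Vertex operator algebras of Argyres--Douglas theories from M5-branes}, arXiv:1706.01607.
\bibitem{Za} D.~Zagier, \textit{Values of zeta functions and their applications}, in: First European Congress of Mathematics, vol.~II, Birkh\"auser, 1994, 497--512.
\bibitem{Zhu} Y.~Zhu, \textit{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996) 237--302.
\end{thebibliography}

\end{document}
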